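\documentclass[11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref,cite}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newtheorem{subroutine}{Subroutine}
\let\oldsubroutine\subroutine
\renewcommand{\subroutine}{\oldsubroutine\normalfont}

\title{Majority from Discrepancy: Closing the Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study how to find an item of the majority color among $n$ two-colored items, using an oracle that reports the discrepancy of any $k$ of them. We prove that $2n/(k+3)-O(1)$ queries are necessary, and $2n/k-O(1)$ when $k$ is odd, improving a lower bound of about $6n/(5k)$ by Gerbner and Vizer. For $n\ge 3k$ we also show that $2n/(k-1)+O(\log k)$ queries suffice, where the algorithm of Eppstein and Hirschberg used $n/\lfloor k/2\rfloor+O(k)$. The query complexity is therefore $2n/k\pm O(n/k^2+\log k)$. The leading term $n/\lfloor k/2\rfloor$ turns out to be optimal for $k=4$, but not for any odd $k\ge5$.
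\end{abstract}

\section{Introduction}

Combinatorial search asks how many tests are needed to learn something about an input that can be examined only a few items at a time. Group testing~\cite{DH} is one classical example. Another is the \emph{majority problem}, in which each of $n$ items has one of two colors, and we must exhibit an item of the more frequent color or declare a tie. When a test compares two items, Saks and Werman~\cite{SW} showed that the number of tests needed is $n$ minus the number of ones in the binary expansion of~$n$.

De Marco and Kranakis~\cite{DK} introduced a version with larger tests. A \emph{counting query} names $k$ items and returns their \emph{discrepancy}, the absolute difference between the sizes of their two color classes. For $k=3$ the problem takes $n\pm O(1)$ queries~\cite{DKW}. For general $k$, Eppstein and Hirschberg~\cite{EH} proved an upper bound of $n/\lfloor k/2\rfloor+O(k)$ and a lower bound of $n/(k-1)-O(n^{1/3})$, and left the factor of two between them as an open problem. Gerbner and Vizer~\cite{GV1} proved a lower bound with leading term $6n/(5k+6)$, which still leaves a factor of $5/3$ for large~$k$. We know of no later improvement to either bound.

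In this work we bring the ratio between the leading terms down to $1+O(1/k)$, and we determine the order of magnitude of the query complexity for all $n>k$. The lower bound rests on the principle that an item must, on average, be queried twice. Gerbner and Vizer~\cite{GV2} used this principle to prove a bound of $2n/(k+1)$ for \emph{nonadaptive} algorithms when $k$ and $n$ are even. An adaptive algorithm can query many items only once, and our adversary must make it pay for them in other ways.

It is natural to guess that $n/\lfloor k/2\rfloor$ is the exact leading term for every $k$, as it is for $k=2$ and $k=3$. We prove this for $k=4$ and disprove it for every odd $k\ge5$.

Our algorithm also has a consequence in discrepancy theory: for odd $k$, it yields a small family of $k$-sets that cannot all be balanced. The corresponding question for even $k$ was studied by Alon et al.~\cite{AKPSS} and by Cherkashin and Petrov~\cite{CP}.

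\subsection{Notational conventions and problem statement}

Throughout, $n>k\ge2$ and $h=\lfloor k/2\rfloor$, and the constants in our asymptotic notation are absolute. The items are $[n]=\{1,\dots,n\}$. A coloring assigns to item $i$ a value $x_i=+1$ (red) or $x_i=-1$ (blue), and $x(S)=\sum_{i\in S}x_i$. A query is a $k$-set $Q$, and its answer is $|x(Q)|$. The query is \emph{homogeneous} if the answer is $k$, and \emph{balanced} if the answer is at most~$1$. We write $q(n,k)$ for the worst-case number of queries made by the best deterministic algorithm for the majority problem.

Exchanging the two colors changes no answer, so an algorithm may decide which color to call red. If a query is known to contain at most $h$ items of some color, then its answer gives their exact number. We use three results of Eppstein and Hirschberg~\cite[Sections 2 and 3]{EH}:
\begin{itemize}
\item[(E1)] If $n\ge2k-1$, a homogeneous query can be found using $O(k)$ queries.
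\item[(E2)] Given a homogeneous query, $n/h+O(\log k)$ more queries determine $|x([n])|$ and solve the majority problem.
\item[(E3)] For all $n>k$, $q(n,k)\le n/h+O(k)$.
\end{itemize}

\subsection{New results}

Our results for the majority problem are as follows.
\begin{itemize}
\item $q(n,k)\ge 2n/k-8$ for odd $k$, and $q(n,k)\ge 2n/(k+3)-8$ for even $k$. Moreover, $q(n,4)\ge n/2-O(\sqrt n)$. Together these improve the leading terms of the lower bounds in~\cite{EH,GV1} for every $k\ge4$.
\item $q(n,k)\le 2n/(k-1)+O(\log k)$ for $n\ge3k$. This improves the additive term of (E3), with the same leading term when $k$ is odd.
\item $q(n,k)\le n/h-n/(10h^4)+O(k)$ for odd $k\ge5$. This improves the leading term of (E3). In contrast, computing $|x([n])|$ requires $n/h$ queries when $k$ is odd and $n$ is even.
\item $q(n,k)=\Theta\bigl(n/k+n/(n-k)+\log n\bigr)$ for all $n>k$.
\end{itemize}
We also obtain the following result on set systems.
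\begin{itemize}
\item For odd $k$, some family of at most $15\log_2k+6$ sets of size $k$ has no coloring that balances every set. The previous bound was $k+3\log_2k+4$~\cite{EH}.
\end{itemize}

\section{Upper bounds for counting}

Our first algorithm assumes that $n\ge3k$, and has two stages:
\begin{enumerate}
\item Find either a homogeneous query or two queries with different answers.
\item Compute $x([n])$, using (E2) in the first case and two items of opposite colors in the second.
\end{enumerate}
After describing these stages, we give a second algorithm for odd~$k$.

\subsection{Finding two different answers}

As in~\cite{EH}, we repeatedly double the size of a monochromatic set. Unlike that work, we carry several sets at once and allow one of them to be wrong.

A \emph{block of length $s$} is a subset of $[n]$ of the form $\{(i-1)s+1,\dots,is\}$. When $2s\le k$ and $4s\le n-k$, we \emph{test} six blocks $C_1,\dots,C_6$ of length $s$ by choosing a set $T$ of $k-2s$ items outside them and querying the fifteen sets $T\cup C_i\cup C_j$ with $i<j$.

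\begin{lemma}\label{lem:test}
If all answers in a test are equal, then five of the sums $x(C_i)$ are equal. In particular, if two of the blocks are entirely red, then five are.
\end{lemma}

\begin{proof}
The sums $x(C_i)+x(C_j)$ take at most two values. They would take three if the numbers $x(C_i)$ included three distinct values, or two distinct values that each occur twice.
\end{proof}

\begin{subroutine}\label{sbr:family} to find a homogeneous query or two different answers:
\begin{enumerate}
\item For each power of two $s$ with $1\le s\le k/2$, test the first six blocks of length~$s$.
\item For the largest such $s$, and for each five of these six blocks, query a $k$-subset of their union.
\end{enumerate}
\end{subroutine}

\begin{lemma}\label{lem:family}
Subroutine~\ref{sbr:family} makes at most $15\log_2k+6$ queries. If all their answers are equal, then they are all homogeneous.
\end{lemma}

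\begin{proof}
There are $\lfloor\log_2k\rfloor$ tests. Suppose all answers are equal. By Lemma~\ref{lem:test}, five of the first six items have the same color, say red. If five of the first six blocks of length $s$ are red, then two of the first three blocks of length $2s$ are red, and Lemma~\ref{lem:test} raises this to five of the first six. The largest $s$ exceeds $k/4$, so step~2 is possible, and one of its queries is entirely red.
\end{proof}

These queries do not depend on the answers, and for odd $k$ every balanced query has answer~$1$. This gives our result on set systems.

\begin{theorem}
For odd $k\ge3$, there is a family of at most $15\log_2k+6$ sets of size $k$ such that every two-coloring leaves some set unbalanced.
\end{theorem}

\subsection{Finding the count}

Suppose $u$ is red and $v$ is blue. We can \emph{weigh} any set $T$ of $k-1$ other items by querying $T\cup\{u\}$ and $T\cup\{v\}$, because $|x(T)+1|$ and $|x(T)-1|$ determine $x(T)$. This observation also appears in~\cite{GV2}.

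\begin{subroutine}\label{sbr:count} to compute $x([n])$, given two queries with different answers:
\begin{enumerate}
\item Join the two queries by a sequence of at most $k$ single-item exchanges. By binary search, find consecutive sets $S\cup\{u\}$ and $S\cup\{v\}$ in the sequence with different answers. Call $u$ red.
\item Partition $[n]\setminus\{u,v\}$ into $(k-1)$-sets, one of which is $S$, and a remainder $Z$ with $|Z|<k-1$. Weigh each $(k-1)$-set.
\item If $Z$ is nonempty, split it into sets $X$ and $Y$ of equal size and at most one more item~$w$. Extend $X$ and $Y$ to size $k-1$ by the same subset of $S$, and weigh both to find $x(X)-x(Y)$. Query $S\cup\{w\}$ if $w$ exists. Find $x(Y)$ by applying this step recursively to~$Y$.
\end{enumerate}
\end{subroutine}

\begin{lemma}\label{lem:count}
For every $n>k$, Subroutine~\ref{sbr:count} computes $x([n])$ and solves the majority problem with $2n/(k-1)+O(\log k)$ queries.
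\end{lemma}

\begin{proof}
The items $u$ and $v$ have opposite colors, since they give different answers. Item $w$ is red exactly when $S\cup\{w\}$ has the same answer as $S\cup\{u\}$. Thus step~3 finds $x(Z)$, using at most five queries at each of $O(\log k)$ levels. Finally, according to the sign of $x([n])$, we output $u$, output $v$, or declare a tie.
\end{proof}

Since $n/h\le 2n/(k-1)$, Lemmas~\ref{lem:family} and~\ref{lem:count} and (E2) give the following.

\begin{theorem}\label{thm:ub}
If $n\ge3k$, then $2n/(k-1)+O(\log k)$ queries suffice to compute $|x([n])|$ and to solve the majority problem.
\end{theorem}

\subsection{Stopping early when $k$ is odd}

Let $k=2h+1\ge5$. We may assume $n\ge 2k-1$, as otherwise (E3) gives $O(k)$ queries. By (E1) we obtain a set $H$ of $k$ red items. With $H$ we can find the color of any one item in one query, or count the blue items among any $h$ items in one query. We now try to count $h+1$ items at a time. This fails only when most of them are blue, and if it fails often then blue is close to a majority.

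\begin{subroutine}\label{sbr:odd} to solve the majority problem for odd $k\ge5$:
\begin{enumerate}
\item Choose $t=\lfloor(n-k)/(2h)\rfloor$ disjoint groups of $h+1$ items outside $H$. The other items outside $H$ form the \emph{pool}.
\item Query each group together with $h$ items of $H$. An answer greater than $1$ gives the number of blue items in the group; let $g$ be the number of these groups. Each other group has at most one red item, and is called \emph{dark}.
\item If there is a dark group, finish one such group by finding its colors individually, and let $v$ be one of its blue items.
\item If $g\ge t/(4h^2+4)$, query each unfinished dark group together with $v$ and $h-1$ items removed from the pool. Count the rest of the pool $h$ items at a time.
\item Otherwise:
\begin{enumerate}
\item Pair up the unfinished dark groups, handling an unpaired one item by item. For each pair, query all but one of its $2h+2$ items. If the query has two red items, record the omitted item as blue. If not, move the omitted item to the pool.
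\item Split the pool into batches of $2h$ items, padding the last from $H$. Query each batch with one more item of $H$. If the query is not homogeneous, finish weighing the batch using~$v$. Output $v$ as soon as more than $n/2$ blue items have been counted.
\end{enumerate}
\end{enumerate}
\end{subroutine}

Each query on a dark group in step~4 has at most $h$ red items, and each query in step~5(a) has at most $2\le h$. So these queries give exact counts, and unless the subroutine stops early it determines $x([n])$. If blue wins and $v$ is undefined, we find a blue item with $O(k)$ more queries inside any query that counted one.

\begin{theorem}\label{thm:odd-ub}
For odd $k\ge5$, $q(n,k)\le n/h-n/(10h^4)+O(k)$.
\end{theorem}

\begin{proof}
Initially the pool has between $t(h-1)$ and $t(h-1)+2h$ items. It is therefore large enough for step~4, which uses at most
\[
(t-g)+g(h-1)/h+O(k)=t-g/h+O(k)
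\]
queries.

In step~5(a), each pair contributes at least $2h$ counted blue items. Afterwards at least $h(t-g)-O(k)=n/2-gh-O(k)$ blue items have been counted. Every inhomogeneous batch contributes another, so at most $gh+O(k)$ batches need a second query. The pool has grown by at most $t/2$ items, so step~5 uses at most
\[
\frac t2+\frac{t(h-1)+t/2}{2h}+gh+O(k)=t-\frac{t}{4h}+gh+O(k)
\]
queries.

By the choice of threshold, the step that is executed uses at most $t-t/(4h(h^2+1))+O(k)$ queries. Add the $t$ queries of step~2, substitute $t=n/(2h)-O(1)$, and note that $8(h^2+1)\le10h^2$.
\end{proof}

\section{Upper bounds for small $n$}

When $k<n<3k$ there may not be room for the largest tests of Subroutine~\ref{sbr:family}. Instead, we slide a smaller test along the input.

\begin{theorem}\label{thm:small}
If $k<n<3k$, then $q(n,k)=O(n/(n-k)+\log k)$.
\end{theorem}

\begin{proof}
If $n-k<24$, use (E3). Otherwise $k>12$. Let $s$ be the largest power of two with $8s\le n-k$, so that $2\le s<k/4$ and $s<n/12$. Test the first six blocks of each length $1,2,4,\dots,s$, and also every six consecutive blocks of length~$s$. This takes $O(n/(n-k)+\log k)$ queries. If two answers differ, we finish with Lemma~\ref{lem:count}.

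Suppose instead that every answer equals $\delta$. As in Lemma~\ref{lem:family}, five of the first six items are red, and so are five of the first six blocks of length~$s$. Applying Lemma~\ref{lem:test} to successive tests, five of every six consecutive blocks are red. Hence at most $n/(6s)+1$ blocks contain a blue item. Fewer than $s$ items lie in no block, so there are fewer than $n/6+2s<n/2$ blue items, and red is the majority.

If $\delta=1$, then exchanging a red block for another block in a test changes the sum by at most two, so no block has two blue items. There are then at most
\[
n/(6s)+s<k/(2s)+s\le k/4+2<(k-1)/2
\]
blue items, too few for any query to have answer~$1$. Thus $\delta\ne1$, and exchanging a red item for a blue one would change the answer to any of our queries. The first test now shows that the first six items are all red, and we output one of them.
\end{proof}

\section{Lower bounds}

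Our main lower bound uses an adversary. Let $d=1$ if $k$ is odd and $d=2$ if $k$ is even. Given a query on new items, the adversary answers $d$, hiding the sign of their sum. It imagines that these items will be dealt a deck of cards that cancel in pairs, together with $d$ jokers of one undecided color. As the algorithm returns to the items, the adversary deals the jokers last, so nearly every item must be queried again.

Two things need care. Items of known color help the algorithm, so the adversary deals cards of undecided color when it can. It must also keep the total close enough to zero for the jokers to matter.

\subsection{Positions}

A \emph{position} has a set of \emph{variables}, ranging over $\{\pm1\}$. A \emph{term} is either a \emph{constant} $\pm1$ or a \emph{literal} $\pm y$, where $y$ is a variable. The items are partitioned into \emph{free} items, \emph{labeled} items, and \emph{piles}. Each labeled item carries one term. Each pile $B$ has between $d$ and $k$ items, and a multiset of $|B|-d$ terms called its \emph{cards}. We require the following:
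\begin{itemize}
\item[($*$)] For each variable $y$, the terms $y$ and $-y$ occur equally often among all labels and cards, and each of them occurs on at least one card.
\end{itemize}

A coloring \emph{fits} the position if, for some values of the variables, each labeled item has the value of its label, and for each pile $B$ the sum $x(B)$ is the sum of its cards plus or minus~$d$. The adversary ensures that every fitting coloring is consistent with its answers. Initially all items are free.

By ($*$), the sum of all labels and cards is a number $\sigma$ that does not depend on the variables. Call the free items and the piles \emph{units}, of \emph{weight} $1$ and $d$ respectively. For a fitting coloring, $x([n])$ is $\sigma$ plus a signed sum of the weights of the units. Every choice of these signs can be realized, for any values of the variables.

Let $U$ be the number of units and $V$ the number of variables. A pile is \emph{pure} if it has at least one card and all its cards are literals; let $p$ be the number of pure piles. Let $e_+$ and $e_-$ count the cards that are the constants $+1$ and $-1$, and define
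\[
a_+=e_-+\sigma,\qquad a_-=e_+-\sigma,\qquad
\mu=\min\{-p,\ a_++2,\ a_-+2\},\qquad \Psi=2(U+V)+\mu .
\]
Initially $\Psi=2n$. The \emph{cost} of an action is the amount by which it decreases $\Psi$. The \emph{preferred} color is $+1$ if $a_+\le a_-$, and $-1$ otherwise. Adding it to $\sigma$ raises the smaller of $a_+$ and $a_-$ by one, and lowers the larger by one.

\begin{lemma}\label{lem:pref}
The larger of $a_+$ and $a_-$ is nonnegative. An action that does not increase $p$, does not decrease the smaller of $a_\pm$, and decreases the larger by at most two, does not decrease~$\mu$.
\end{lemma}

\begin{proof}
We have $a_++a_-=e_++e_-\ge0$. So after the action, the larger one still contributes a nonnegative entry to the minimum defining $\mu$, while the old value of $\mu$ is at most~$0$.
\end{proof}

\subsection{Answering a query}

While it handles a query $Q$, the adversary \emph{settles} the labeled items of $Q$ a few at a time. A card that it deals to an item leaves its pile at once. However, we continue to count it as a card, in $e_\pm$ and in the last clause of ($*$), until that item is settled or step~3 releases it. Thus settling a blue item lowers $a_+$ by at most one and leaves $a_-$ unchanged, and symmetrically for a red item. A substitution is made in all labels and cards, and removes one variable.

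\begin{subroutine}\label{sbr:adv} to answer a query $Q$:
\begin{enumerate}
\item From each pile $B$, \emph{deal} cards to as many items of $B\cap Q$ as possible, literals before constants. Each such item leaves the pile, with its card as its label. If an item of $Q$ remains in $B$, then $B$ has $d$ items and no cards, and we \emph{break} it. If $d=1$, its item becomes free. If $d=2$, both its items are labeled with the preferred color.

\item While $Q$ has two unsettled items whose labels $\alpha$ and $\beta$ are different terms, make these labels opposite as follows, and then settle both items.
\begin{enumerate}
\item If both are constants, do nothing.
\item If $\alpha$ is a literal and $\beta$ is a constant, substitute $\alpha:=-\beta$; similarly with the roles reversed.
\item If they are opposite literals, substitute $\alpha:=1$.
\item If they are literals of different variables, substitute $\alpha:=-\beta$.
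\end{enumerate}
Let $c$ be the number of unsettled labeled items left in $Q$. They all have the same label. Let $f$ be the number of free items in~$Q$.

\item If $c>0$ and this label is a literal $\lambda$, then by ($*$) some pile $B$ holds a card $-\lambda$.
\begin{enumerate}
\item If $B$ is pure, substitute the preferred color for $\lambda$.
\item Otherwise $B$ holds a constant card $\gamma$. Substitute $\lambda:=\gamma$, and then replace two cards $\gamma,-\gamma$ of $B$ by $y,-y$ for a new variable~$y$.
\end{enumerate}
In both cases, release the $c$ labels: they no longer count as cards.

\item The $c$ items now have the same constant label $s$ (take $s=1$ if $c=0$). Note that $c+f\equiv d\pmod 2$.
\begin{enumerate}
\item If $f\ge c+d$, make the $f$ free items into a pile. Give it $c$ cards $-s$, and a pair of cards $y,-y$ for each of $(f-c-d)/2$ new variables. Settle the $c$ items and answer~$d$.
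\item Otherwise $f\le c+d-2\le c$. One at a time, label each free item of $Q$ with the preferred color, and settle it together with one of the $c$ items. Then settle the other $c-f$ items, and answer with the absolute value of the sum of the labels of~$Q$.
\end{enumerate}
\end{enumerate}
\end{subroutine}

\begin{lemma}
Subroutine~\ref{sbr:adv} produces a position. Every coloring that fits the new position fits the old one, and is consistent with the answer to~$Q$.
\end{lemma}

\begin{proof}
Dealing, breaking, substituting, labeling a free item, and forming a pile can only shrink the set of fitting colorings. The replacement in step~3(b) does not change this set.

The labels settled in step~2 cancel in pairs. Hence $x(Q)=cs+(-cs\pm d)=\pm d$ after step~4(a), and $x(Q)$ is a constant after step~4(b).

Substitutions preserve the equal frequencies in ($*$), and new variables satisfy ($*$). The only time a surviving variable loses cards is in step~2(d). There the merged variable has at least two cards of each sign, and settling removes at most one of each sign.
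\end{proof}

\begin{lemma}\label{lem:cost}
Let $\kappa=k$ if $k$ is odd, and $\kappa=k+3$ if $k$ is even. After $t$ queries have been answered by Subroutine~\ref{sbr:adv}, $\Psi\ge2n-\kappa t$.
\end{lemma}

\begin{proof}
We bound the cost of each step. Substitutions never change $\sigma$ and never make a pile pure.

\emph{Step 1.} Dealing does not change $U$, $V$ or $a_\pm$. It does not increase $p$, because literals are dealt first. Breaking a pile costs nothing if $d=1$. If $d=2$, it removes one unit, and costs at most $2$ by Lemma~\ref{lem:pref}.

\emph{Step 2.} Case (a) lowers each of $a_\pm$ by at most one. In cases (b) and (c), the substitution creates a constant card of each color, by ($*$). This makes up for settling one red and one blue item, so $a_\pm$ do not decrease. Case (d) leaves $a_\pm$ unchanged. Each case removes at most one variable, so each pair of items costs at most $2$, and the whole step costs at most $k-c-f$.

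\emph{Step 3.} The $c$ released labels were literals, so they did not contribute to $e_\pm$ before this step. In case (a), $V$ and $p$ both decrease, $V$ by exactly one. The card $-\lambda$ in $B$ raises the smaller of $a_\pm$ by one, and the larger does not decrease. The larger is nonnegative and the old $\mu$ is at most $-1$, so $\mu$ increases by at least one. In case (b), $V$ is unchanged, $p$ increases by at most one, and each of $a_\pm$ decreases by at most one. In either case the cost is at most~$1$.

\emph{Step 4(a).} The quantity $2(U+V)$ decreases by $2f-2-(f-c-d)=c+f+d-2$. If $s=+1$, the new blue cards leave $a_+$ unchanged and raise $a_-$ by $c$, while settling lowers $a_-$ by at most~$c$. The case $s=-1$ is symmetric. The new pile can be pure only if $c=0$, in which case step~3 did nothing. So steps~3 and~4(a) together cost at most $c+f+d-1$.

\emph{Step 4(b).} Each free item and its partner cost at most $2$, by Lemma~\ref{lem:pref}. Each of the other $c-f$ items costs at most $1$, and costs nothing if step~3 released it. So steps~3 and~4(b) together cost at most $\max\{c+f,\,2f+1\}\le c+f+d-1$.

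A query therefore costs at most $k+d-1$, plus $2$ for each broken pile if $d=2$. Each query creates at most one pile, so the first $t$ queries break at most $t$ piles.
\end{proof}

\subsection{Finishing the game}

Let $J$ be the total weight of the units, and call a position \emph{open} if $J-|\sigma|\ge4$. Let $R$ be the number of units plus the number of cards. Subroutine~\ref{sbr:adv} never increases $R$, since a new pile replaces $f$ units by one unit and $f-d$ cards.

\begin{lemma}\label{lem:open}
In an open position, every output is wrong for some fitting coloring.
\end{lemma}

\begin{proof}
Giving every unit a positive sign makes $x([n])=\sigma+J>0$, so it is wrong to declare a tie. Suppose the output is item $i$. Take any fitting coloring, and keep the values of the variables and the colors in the unit containing $i$, if there is one. Give all other units the sign $-x_i$. Then $x_i\cdot x([n])\le|\sigma|+2-(J-2)\le0$, so $i$ is not a majority item.
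\end{proof}

\begin{lemma}\label{lem:endgame}
From an open position, the adversary can force at least $R/k-5$ more queries.
\end{lemma}

\begin{proof}
Substitute constants for all variables; this changes none of $\sigma$, $J$ and~$R$. For each later query, deal cards as in step~1. If the query then contains an item of some unit, that unit has no cards. \emph{Resolve} it by giving all its items one constant label, opposite in sign to $\sigma$ (either label if $\sigma=0$). Once every item of the query is labeled, answer according to the labels.

Resolving a unit either leaves $J-|\sigma|$ unchanged or results in $|\sigma|\le2$. So the position stays open as long as six units remain. By Lemma~\ref{lem:open}, all but five units must be resolved. A unit with $j$ cards contributes $j+1\le k$ to $R$, and is not resolved until $j+1$ of its items have been queried. Hence the remaining queries must cover at least $R-5k$ items.
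\end{proof}

\begin{lemma}\label{lem:closed}
In a position that is not open, $R\ge\Psi-5$.
\end{lemma}

\begin{proof}
By symmetry assume $\sigma\le0$, so that $U+\sigma\le J-|\sigma|\le3$. By ($*$) there are at least $2V$ literal cards, so $R\ge U+2V+e_-$. Therefore
\[
\Psi\le2U+2V+e_-+\sigma+2\le R+(U+\sigma)+2\le R+5 .
\]
\end{proof}

\begin{theorem}\label{thm:lb}
If $k$ is odd, then $q(n,k)\ge2n/k-8$. If $k$ is even, then $q(n,k)\ge2n/(k+3)-8$.
\end{theorem}

\begin{proof}
We may assume $n\ge4$, so the initial position is open. The adversary uses Subroutine~\ref{sbr:adv} as long as the resulting position is open. By Lemma~\ref{lem:open}, a correct algorithm cannot stop during this time.

Suppose query $t+1$ is the first for which the result would not be open. By Lemmas~\ref{lem:cost} and~\ref{lem:closed}, that result has $R\ge2n-\kappa(t+1)-5$. Since $R$ never increases, the same holds in the open position after query~$t$. The adversary returns to that position, and answers query $t+1$ and all later queries by Lemma~\ref{lem:endgame}. As $\kappa\ge k$ and $\kappa\ge3$, the total number of queries is at least
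\[
t+R/\kappa-5\ge 2n/\kappa-6-5/\kappa\ge2n/\kappa-8 .
\]
\end{proof}

\subsection{Query size four}

For $k=4$, linear algebra gives the exact leading term. View the colorings as $\mathbb F_2^n$, so that any product of the $x_i$ is an affine function. The adversary maintains an affine subspace $W$ of colorings consistent with its answers. Let $L$ be the set of items that are not constant on $W$, let $\sigma$ be the sum of the colors of the other items, and let $\Pi=2\dim W-|L|$. Initially $\Pi=n$ and $\sigma=0$.

Two items of $L$ are \emph{parallel} if their product is constant on $W$, and $W$ is \emph{reduced} if there is no such pair. For $Z\subseteq L$, let $\rho(Z)$ be the dimension of the projection of $W$ onto the coordinates in~$Z$. To \emph{reduce} $W$, choose a largest set $Z$ among those maximizing $|Z|-2\rho(Z)$, and fix its colors to those of a uniformly random member of~$W$. By the choice of $Z$, no other item becomes constant, the result is reduced, and $\Pi$ does not decrease. The change in $\sigma$ has mean zero.

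\begin{lemma}\label{lem:four-end}
If $W$ is reduced and $\Pi\ge|\sigma|+2$, then every output is wrong for some coloring in~$W$.
\end{lemma}

\begin{proof}
We claim that every reduced $W$ contains a coloring with $x([n])\ge\sigma+\Pi$. This is clear if $L$ is empty. Otherwise, fix one item of $L$ to be red. No other item becomes constant, so $\sigma+\Pi$ is unchanged. Some outcome of reducing does not decrease it, and the claim follows by induction on the dimension. Symmetrically, some coloring has $x([n])\le\sigma-\Pi$.

These two colorings refute a tie, and refute any output item outside~$L$. If the output item is in $L$, fix it to be blue, which lowers $\sigma+\Pi$ by two. Then reduce and apply the claim, to get a coloring in which this item is blue and $x([n])\ge0$.
\end{proof}

\begin{theorem}
$q(n,4)\ge n/2-O(\sqrt n)$.
\end{theorem}

\begin{proof}
Given a reduced $W$, the adversary \emph{decides} a product $\chi$ as follows. If $\chi$ is constant on $W$, it does nothing. If $\chi=\pm x_i$ on $W$ for some $i\in L$, it fixes $\chi$ by a fair coin, which makes only $i$ constant and lowers $\Pi$ by one. Otherwise it fixes $\chi=-1$, which makes no item constant and lowers $\Pi$ by two. Then it reduces~$W$.

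Just before this reduction, no three items are mutually parallel, since two of them would have been parallel already. Nonparallel items of $L$ are uncorrelated, so the reduction changes $\sigma$ with variance at most $2|Z|$. Thus $\sigma$ is a martingale with $\mathbb E[\sigma^2]\le2n$.

For a query $\{i,j,l,r\}$, the adversary decides $x_ix_jx_lx_r$, then $x_ix_j$, and then $x_ix_l$, stopping at the first that equals $-1$. The answer is then $2$, $0$, or $0$ respectively, and it is $4$ if none equals $-1$. Each decision either costs nothing, or costs two and stops, or costs one and stops with probability $1/2$. By backward induction over the three decisions, $\Pi$ decreases by at most two in expectation.

If a correct algorithm always stops within $m$ queries, Lemma~\ref{lem:four-end} now gives $n-2m\le\mathbb E[\Pi]\le\mathbb E|\sigma|+2\le\sqrt{2n}+2$.
\end{proof}

\subsection{Computing the discrepancy}

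The saving in Theorem~\ref{thm:odd-ub} is not available to algorithms that, like those of Theorem~\ref{thm:ub} and~\cite{EH}, compute the discrepancy of the whole input. The proof below changes one color at a time, as De Marco, Kranakis and Wiener~\cite{DKW} did for $k=3$.

\begin{theorem}
If $k$ is odd and $n$ is even, computing $|x([n])|$ requires at least $n/h$ queries.
\end{theorem}

\begin{proof}
The adversary always gives the smallest answer consistent with its earlier answers. Let $x$ be a consistent coloring when the algorithm stops. Since $n$ is even, recoloring any one item $i$ changes $|x([n])|$, so it must change some answer. The first answer that changes must increase, by the adversary's rule. Hence $i$ is in the minority of that query under~$x$. Each query has at most $h$ minority items, and every item is a minority item of some query.
\end{proof}

\subsection{The order of magnitude}

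Two short arguments show that the other terms in our upper bounds are needed.

\begin{lemma}\label{lem:other}
$q(n,k)\ge\log_2n-1$ and $q(n,k)\ge(n/2-1)/(n-k)$.
\end{lemma}

\begin{proof}
Suppose an algorithm makes at most $m$ queries, where $2^m<n/2$. Group the items into cells according to which queries have contained them. The adversary fixes only the number of blue items in each cell, starting with $2^m$ in total, and this determines its answers. When cells split it divides their blue items so that, after $t$ queries, each cell $C$ has at least $\min\{|C|,2^{m-t}\}$ of them. At the end, red is the majority but any given item may be blue.

For the second bound, the adversary fixes the number of red items at $\lfloor n/2\rfloor+1$, and declares blue every item omitted by any query. This again determines its answers. While at most $\lceil n/2\rceil-2$ items have been omitted, red is the majority but any given item may be blue. Each query omits only $n-k$ items.
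\end{proof}

Combining Theorems~\ref{thm:ub}, \ref{thm:small} and~\ref{thm:lb} with Lemma~\ref{lem:other} gives our overall estimate.

\begin{theorem}
For all $n>k\ge2$,
\[
q(n,k)=\Theta\Bigl(\frac nk+\frac n{n-k}+\log n\Bigr).
\]
If $n\ge3k$, then
\[
q(n,k)=\frac{2n}k\pm O\Bigl(\frac n{k^2}+\log k\Bigr).
\]
\end{theorem}

\section{Conclusions}

Finding a majority item with counting queries takes $(2+o(1))n/k$ queries whenever $k$ and $n/(k\log k)$ both tend to infinity. For fixed $k\le4$ the coefficient of $n$ is exactly $1/\lfloor k/2\rfloor$.

We have not determined the exact coefficient for any fixed $k\ge5$. For odd $k$ our bounds on it are $2/k$ and $1/h-1/(10h^4)$, so it is strictly smaller than $1/h$. For even $k\ge6$ they are $2/(k+3)$ and $2/k$, and we do not know whether the upper value is correct.

It also remains open whether, for odd $k$, fewer than logarithmically many $k$-sets can force one of them to be unbalanced.

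\begin{thebibliography}{9}

\bibitem{AKPSS}
N.~Alon, D.~J. Kleitman, C.~Pomerance, M.~Saks, and P.~Seymour.
The smallest $n$-uniform hypergraph with positive discrepancy.
\emph{Combinatorica} 7(2):151--160, 1987.

\bibitem{CP}
D.~Cherkashin and F.~Petrov.
On small $n$-uniform hypergraphs with positive discrepancy.
arXiv:1706.05539, 2017.

\bibitem{DK}
G.~De~Marco and E.~Kranakis.
Searching for majority with $k$-tuple queries.
\emph{Discrete Math. Algorithms Appl.} 7(2):1550009, 2015.

\bibitem{DKW}
G.~De~Marco, E.~Kranakis, and G.~Wiener.
Computing majority with triple queries.
arXiv:1105.1622, 2011.

\bibitem{DH}
D.-Z. Du and F.~K. Hwang.
\emph{Combinatorial Group Testing and its Applications}.
World Scientific, 2nd edition, 2000.

\bibitem{EH}
D.~Eppstein and D.~S. Hirschberg.
From discrepancy to majority.
\emph{Proc. LATIN 2016}; arXiv:1512.06488.

\bibitem{GV1}
D.~Gerbner and M.~Vizer.
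Majority problems of large query size.
\emph{Discrete Appl. Math.} 254, 2019; arXiv:1610.09114.

\bibitem{GV2}
D.~Gerbner and M.~Vizer.
On non-adaptive majority problems of large query size.
\emph{Discrete Math. Theor. Comput. Sci.} 23(3), 2021; arXiv:2012.12638.

\bibitem{SW}
M.~E. Saks and M.~Werman.
On computing majority by comparisons.
\emph{Combinatorica} 11(4):383--387, 1991.

\end{thebibliography}

\end{document}
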